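\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\begin{document}

\title{Equilibrium corresponding states for short-range attractions: A rigorous landscape analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the volume of every basin in the potential energy landscape of spheres with a square-well attraction of width $\Delta$ and depth $u_0$. A pattern of $N_b$ bonds has volume at most of order $\Delta^{N_b/2}$, and the exponent is optimal. Each sphere with between one and eleven bonds costs a further power of $\Delta$. From this bound we derive the exact equation of state when $\Delta\to0$ is taken after the thermodynamic limit. The pressure is the larger of the hard-sphere pressure and a close-packed branch, and it depends on the attraction only through $\Delta e^{2\beta u_0}$. In equilibrium this variable replaces the Noro--Frenkel variable $\Delta e^{\beta u_0}$. The basin bound extends to wells of arbitrary shape, with the $L^2$ norm of the Mayer function taking the place of the second virial coefficient.
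\end{abstract}

\maketitle

Colloids and globular proteins often attract each other over a small fraction $\Delta$ of their diameter. Noro and Frenkel (NF)~\cite{NF} observed that such fluids behave alike at equal density and equal reduced second virial coefficient, so that Baxter's sticky spheres~\cite{Baxter} can represent them all. Foffi and Sciortino~\cite{FS} traced this law to the potential energy landscape of the square well (SW). In their simulations a basin with $N_b$ bonds has volume $\Omega\sim\Delta^{N_b}$, which makes the partition function depend on $\Delta e^{\beta u_0}$. For finite clusters with independent bonds, this scaling and its prefactor were derived in Ref.~\cite{HGB}. The scaling fails for overconstrained clusters~\cite{Stell} and for singular ones~\cite{KH}.

For the bulk system, the work of Hemmer and Stell~\cite{HS,Stell} and of Sear~\cite{Sear} predicts collapse to a close-packed solid below $k_BT\simeq2u_0/\ln(1/\Delta)$, and hard-sphere behavior above that temperature. Charbonneau and Frenkel~\cite{CF} estimated the gas--solid line by cell theory. These estimates rest on trial structures, such as crystals, sheets and chains. A trial structure bounds the free energy from one side only. To our knowledge the opposite bound, which requires control of all bonding patterns uniformly in the number of particles, has been missing.

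In this Letter we supply that bound. We first replace the rule $\Omega\sim\Delta^{N_b}$ by a sharp inequality valid for every pattern. We then use it to prove the predicted collapse temperature. Finally we determine the limiting equation of state on both sides of the collapse and throughout the crossover. All results are proved analytically, using published theorems on sphere packings that are stated where they are needed.

The spheres have unit diameter and lie in a cubic box $\Lambda\subset\mathbb R^3$ of volume $|\Lambda|\ge1$. The pair Boltzmann factor is $0$ for $r<1$ and $1+F(r)$ for $r\ge1$, where $F\ge0$ is bounded and vanishes outside $[1,1+\Delta]$. For the SW, $F=w\equiv e^{\beta u_0}-1$ on that interval. We write $\|F\|^2=\int F(r)^2dr$. Let $\Xi$ be the grand partition function at activity $z$, and let $p=\lim|\Lambda|^{-1}\ln\Xi$ be the pressure in units of $k_BT$~\cite{Ruelle}. The subscript HS refers to hard spheres, $F=0$.

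Expanding $\prod_{i<j}[1+F(r_{ij})]$ gives a sum over graphs $G$, the bonding patterns, with weights
\begin{equation}
\Omega_F(G)=\int_{\Lambda^N,\ \text{no overlaps}}\ \prod_{ij\in G}F(r_{ij})\,d\br_1\cdots d\br_N .
\end{equation}
Let $k_i$ be the number of bonds of particle $i$. We call $i$ a \emph{defect} if $1\le k_i\le11$, and we let $N_d$ be the number of defects. Throughout, $c=10^{-3}$, and $C$ denotes constants that may change from line to line.

\medskip\noindent
\textbf{(A)} \emph{There are absolute constants $C$ and $\Delta_0>0$ such that, for $\Delta\le\Delta_0$, every $F$, every $N$ and every pattern $G$ with $n$ connected components,}
\begin{equation}\label{A}
\Omega_F(G)\le C^N|\Lambda|^n\,\|F\|^{N_b}\,\Delta^{cN_d}.
\end{equation}

\noindent
Taking $F=1$ on the well, we see that every SW basin has volume at most $C^N|\Lambda|^n\Delta^{N_b/2+cN_d}$.

\medskip\noindent
\textbf{(B)} \emph{There are absolute constants $C$ and $\alpha>0$ such that, for every $F$ with $z\|F\|^6\le\alpha$ and $(1+z)\Delta^c\le\alpha$,}
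\begin{equation}\label{B}
0\le p-p_{\rm HS}(z)\le C(1+z)\Delta^c .
\end{equation}

For the equation of state we fix the shape of the well, $F(r)=w\,g\big((r-1)/\Delta\big)$. Here $g\ge0$ vanishes outside $[0,1]$, and on $[0,1]$ it is continuous and unimodal with maximum $1$. The SW has $g=1$ on $[0,1]$. By a \emph{close packing} $P$ we mean any close-packed stacking of hexagonal layers with unit nearest-neighbor distance, in any position and orientation. Let $\by_i$, $i\in I$, be its sites in a cube of side $L$ centered at the origin, so that $|I|=\sqrt2L^3+O(L^2)$. We define the vibrational entropy $s$ of the crystal by
\begin{equation}\label{W}
W_L(P)=\int_{|\bu_i|\le L^4}\ \prod_{\langle ij\rangle}g\big((\by_i-\by_j)\cdot(\bu_i-\bu_j)\big)\prod_{i\in I}d\bu_i,
\qquad
s=\liminf_{L\to\infty}\frac{\ln\sup_PW_L(P)}{\sqrt2L^3},
\end{equation}
where $\langle ij\rangle$ runs over neighboring sites of $I$. The cutoff $L^4$ keeps rigid motions and loose surface sites from making the integral infinite. The number $s$ depends only on $g$.

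\medskip\noindent
\textbf{(C)} \emph{Let $\zeta=z\Delta^3w^6$ and fix $K>0$. As $\Delta\to0$,
\begin{equation}\label{C}
p=\max\big\{\,p_{\rm HS}(z),\ \sqrt2\,(\ln\zeta+s)\,\big\}+o(1),
\end{equation}
uniformly for $z\le K$, $\zeta\le K$ and $w\le\Delta^{-K}$. The lower limit in Eq.~(\ref{W}) is a finite limit, and for the SW $\ln(\pi/48)\le s\le\frac12\ln2$.}
\medskip

The familiar cell construction~\cite{Sear} shows where the exponents come from. Suppose that $F\ge w$ on an interval of length $\delta$ with midpoint $r_0$. Confine the particles to balls of radius $\delta/4$ about the sites of an fcc lattice of spacing $r_0$. All neighbor distances then lie in the interval, so
\begin{equation}\label{cell}
p\ge\sqrt2\,r_0^{-3}\ln\big(\pi z\delta^3w^6/48\big).
\end{equation}
In the same way a compact fcc cluster has $N_b=6N-O(N^{2/3})$ bonds and a SW basin of volume at least $(\pi\Delta^3/48)^N$. Hence $N_b/2$ cannot be replaced by a larger multiple of $N_b$. In the crystal, half of the bonds are independent. We must show that no pattern has a smaller independent fraction, and that patterns with defects have a larger one. To do so we sweep a plane through the system in a random direction, and count the independent bonds that tie each particle to those already swept.

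We begin with a single particle. A \emph{kissing arrangement} is a set of $k$ unit vectors $\ba_j$ with $\ba_i\cdot\ba_j\le1/2$ for $i\ne j$. It is known that $k\le12$~\cite{SvdW}. It is also known that a closed hemisphere holds at most nine such vectors~\cite{FT}, and that the arrangement of nine is unique up to isometry~\cite{Kertesz}; six of the nine form a regular hexagon on the equator. Let $\bv$ be a uniformly random unit vector, and let $\langle\cdot\rangle$ denote the average.

\medskip\noindent
\textbf{(i)} \emph{For a kissing arrangement with $k\le11$, the mean rank of $\{\ba_j:\ba_j\cdot\bv>0\}$ is at least $0.252\,k$. For $k=12$ the rank is three for every $\bv$.}
\medskip

Two vectors of the arrangement in an open hemisphere are independent. Four have rank three, because an open half circle holds at most three. So $m$ vectors in an open hemisphere have rank at least $\varphi(m)$, where $\varphi=0,1,2,2$ for $m=0,1,2,3$ and $\varphi=3$ for $m\ge4$. Let $k_\pm$ count the vectors with $\pm\ba_j\cdot\bv>0$, and put $\Phi=\varphi(k_+)+\varphi(k_-)$ and $D=k_+-k_-$. By the symmetry $\bv\to-\bv$, it suffices to show that $\langle\Phi\rangle\ge0.504\,k$. For $k\le5$ this is immediate from $\Phi\ge\varphi(k)\ge0.6\,k$.

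For larger $k$ we bound the imbalance $D$. The signs of $\ba_i\cdot\bv$ and $\ba_j\cdot\bv$ have correlation $(2/\pi)\arcsin t$, where $t=\ba_i\cdot\ba_j$. This is at most $2t/3$ on $[-1,-\frac12]\cup[0,\frac12]$, and at most $2t/\pi\le2t/3+0.016$ on $[-\frac12,0]$. Therefore
\begin{equation}\label{D}
\langle D^2\rangle\le\frac k3+\frac23\Big|\sum_j\ba_j\Big|^2+0.016\,k(k-1).
\end{equation}
The caps of angular radius $30^\circ$ about the $\ba_j$ do not overlap, and their union has first moment $(\pi/4)\sum_j\ba_j$. Among sets of a given area, a single cap has the largest first moment. This gives
\begin{equation}
\Big|\sum_j\ba_j\Big|\le4-4\big[1-k(1-\sqrt3/2)\big]^2 .
\end{equation}
The right side is at most $4$ in general, at most $3.54$ for $k=10$, and at most $3.103$ for $k=11$. In the table below, the second column is checked on the possible pairs $(k_+,k_-)$, and the third follows from Eq.~(\ref{D}).
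\begin{equation*}
\begin{array}{c|c|c|c}
k&\Phi\ge&\langle D^2\rangle\le&\langle\Phi\rangle\ge\\\hline
6,\,7&4-D^2/36&14.82&3.588\\
8,\,9&5-D^2/32&14.82&4.536\\
10&6-D^2/16&13.13&5.179\\
11&6-(D^2-1)/24&11.85&5.547
\end{array}
\end{equation*}
In each row $\langle\Phi\rangle\ge0.504\,k$.

Now let $k=12$, and suppose that the vectors in some open hemisphere have rank below three. There are then at most three of them, so the complementary closed hemisphere holds exactly nine, with a hexagon on the equator. A vector at latitude $\theta$ that is at least $60^\circ$ from all vertices of this hexagon has $\cos\theta\cos30^\circ\le1/2$. It thus lies within $36^\circ$ of the pole. But our three vectors lie on a half great circle, so two of them are at least $120^\circ$ apart. This contradiction completes the proof of (i).

Next we distribute the rank evenly over the bonds, in a way that tolerates small perturbations.

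\medskip\noindent
\textbf{(ii)} \emph{There is $\kappa>0$ with the following property. If unit vectors $\ba_1,\dots,\ba_k$ satisfy $\ba_i\cdot\ba_j\le1/2+\kappa$ for $i\ne j$, then $k\le12$. Moreover, there is a randomized rule that selects, given $\bv$, a set $S\subset\{j:\ba_j\cdot\bv>0\}$ whose vectors have Gram determinant at least $\kappa$. Each $j$ is selected with total probability at least $q$, where $q=1/4+c$ if $k\le11$ and $q=1/4$ if $k=12$.}
\medskip

Suppose that there are counterexamples with $\kappa\to0$. Along a subsequence $k$ is constant and the vectors converge to a kissing arrangement $\ba^0_j$, so $k\le12$. For $J\subset\{1,\dots,k\}$, let $\varrho(J)$ be the mean rank of $\{\ba^0_j:j\in J,\ \ba_j\cdot\bv>0\}$. Subsets of kissing arrangements are kissing arrangements. For $|J|\le11$, statement (i) and continuity therefore give $\varrho(J)\ge0.251|J|$ far along the sequence. For $|J|=12$, statement (i) and compactness show that for every $\bv$ some three independent $\ba^0_j$ have $\ba^0_j\cdot\bv$ above a fixed positive number. Hence eventually $\varrho(J)=3$. In all cases $\varrho(J)\ge q|J|$.

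Consider the rules that select only sets on which the $\ba^0_j$ are independent. Their vectors of selection probabilities form a convex polytope. If no such vector has all entries at least $q$, a separating hyperplane gives weights $\lambda_j\ge0$ with $\sum_j\lambda_j\Pr(j\in S)<q\sum_j\lambda_j$ for every rule. Number the indices so that $\lambda_1\ge\dots\ge\lambda_k\ge\lambda_{k+1}=0$, and use the greedy rule~\cite{Edmonds}: scan the $j$ with $\ba_j\cdot\bv>0$ in order, keeping each one that is independent of those already kept. Then
\begin{equation}
\sum_j\lambda_j\Pr(j\in S)=\sum_m(\lambda_m-\lambda_{m+1})\,\varrho(\{1,\dots,m\})\ge q\sum_j\lambda_j .
\end{equation}
So a rule with the required probabilities exists. The Gram determinants of the sets it can select tend to positive limits, and eventually exceed $\kappa$. This contradicts the choice of the sequence and proves (ii).

We can now prove (A). Fix $\eta>0$ small in terms of $\kappa$, and let $\Delta\le\eta$. Confine each particle to a ball $|\br_i-\bar\br_i|\le\eta$ about a reference point, and assume that some configuration in these balls realizes the bonds of $G$ without overlaps. For each $i$, the directions $\ba_{ij}$ of $\bar\br_i-\bar\br_j$, with $j$ bonded to $i$, then satisfy the hypothesis of (ii). Use the same $\bv$ for all particles, and order them by $\bar\br_i\cdot\bv$. Each particle $i$ selects a set $S_i$ of at most three \emph{earlier} neighbors. For any functions $h_j\ge0$,
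\begin{equation}\label{one}
\int_{|\br_i-\bar\br_i|\le\eta}\ \prod_{j\in S_i}h_j(r_{ij})\,d\br_i\le C\prod_{j\in S_i}\int h_j(r)\,dr .
\end{equation}
To see this, use as coordinates the distances $r_{ij}$, $j\in S_i$, together with Cartesian coordinates perpendicular to the selected $\ba_{ij}$. The Jacobian matrix is within $O(\eta)$ of a constant matrix with unit rows and determinant at least $\sqrt\kappa$ in absolute value. The change of variables is therefore one-to-one on the ball, with Jacobian at least $\sqrt\kappa/2$.

Let $\mathcal S$ be the set of all selected bonds, and let $q_e=\Pr(e\in\mathcal S)$. The two ends of a bond never both select it, so their probabilities add. Thus $q_e\ge1/2$ and $\sum_e(q_e-1/2)\ge cN_d$. We apply H\"older's inequality with weights $\Pr(\mathcal S)$, in the spirit of Finner's inequality~\cite{Finner}. For each $\mathcal S$ we then integrate from the last particle to the first, using Eq.~(\ref{one}):
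\begin{equation}\label{local}
\int\prod_{e\in G}F(r_e)\le\prod_{\mathcal S}\Big[\int\prod_{e\in\mathcal S}F(r_e)^{1/q_e}\Big]^{\Pr(\mathcal S)}
\le C^N\prod_{e\in G}\Big[\int F^{1/q_e}dr\Big]^{q_e}
\le C^N\|F\|^{N_b}\Delta^{cN_d}.
\end{equation}
The last step uses $[\int F^{1/q}dr]^q\le\Delta^{q-1/2}\|F\|$ for $1/2\le q\le1$. Finally, divide space into cubic cells of side $\eta$ and take their centers as reference points. In each component of $G$, one particle has at most $C|\Lambda|$ possible cells. Along a spanning tree, each further particle has at most $C$. Summing Eq.~(\ref{local}) over the cells proves (A).

The selection also counts floppy modes. Take $\bar\br_i=\br_i$. In the sweep order, the rows of the rigidity matrix belonging to $\mathcal S$ form a block triangular system, so they are independent. Their mean number is at least $N_b/2$. With $n_b=N_b/N$, the number $f_f$ of zero modes per particle thus obeys
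\begin{equation}
3-n_b\le f_f\le3-n_b/2
\end{equation}
in every configuration. The lower value is the one measured in Ref.~\cite{FS}. The upper value is approached by large crystals.

To prove (B), note first that $\Xi\ge\Xi_{\rm HS}$ because $F\ge0$. For the upper bound, keep the hard cores only among the unbonded particles and inside each connected cluster. This gives $\Xi\le\Xi_{\rm HS}\,e^{Y}$, where $Y$ is the total weight of connected clusters with $N\ge2$. A cell holds at most one particle, so an unlabeled cluster has at most $C^N|\Lambda|$ choices of cells and bonds. By Eq.~(\ref{local}), a particle with twelve bonds contributes a factor $Cz\|F\|^6\le C\alpha$. A defect with $k$ bonds contributes
\begin{equation}
Cz^{1-k/12}\big(z\|F\|^6\big)^{k/12}\Delta^c\le C(1+z)\Delta^c\le C\alpha .
\end{equation}
By (ii), a particle with twelve bonds almost surely selects three earlier neighbors. The first particle of a cluster is therefore a defect. Hence $Y\le|\Lambda|(1+z)\Delta^c\sum_NC^N\alpha^{N-1}$, which proves (B) for small $\alpha$.

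This already fixes the collapse temperature. Consider a well $-u_0\psi\big((r-1)/\Delta\big)$, where $\psi\ge0$ is continuous on $[0,1]$ with maximum $1$, and put $\beta u_0=b\ln(1/\Delta)$. For $b<1/2$ we have $\|F\|\to0$, so $p\to p_{\rm HS}(z)$ by (B). For $b>1/2$, Eq.~(\ref{cell}) gives $p\to\infty$ at every $z$.

We turn to (C), starting with two properties of the integral (\ref{W}). The first is that $s$ is finite. All but $O(L^2)$ sites of $I$ have three neighbors in the preceding layer. The three bond vectors have determinant $1/\sqrt2$, so integrating layer by layer gives $s\le\ln\sqrt2$. Keeping each $\bu_i$ close to $t_0\by_i$, where $g$ is positive near $t_0$, gives $s>-\infty$. For the SW we may take $|\bu_i-\by_i/2|\le1/4$, which gives $s\ge\ln(\pi/48)$.

The second property is that linearizing the bond lengths does no harm. Define $W_L^\Delta(P)$ as in Eq.~(\ref{W}), but with the exact arguments $\big(|\by_i-\by_j+\Delta(\bu_i-\bu_j)|-1\big)/\Delta$. These differ from the linear ones by at most $2\Delta L^8$. Given $\epsilon\in(0,1)$, choose $t_0$ and $\gamma>0$ so that $g\ge1-\epsilon$ on $[t_0-\gamma,t_0+\gamma]$. For $t'$ in this interval and any real $t$, unimodality gives
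\begin{equation}
g\big((1-\epsilon)t+\epsilon t'\big)\ge\min\{g(t),g(t')\}\ge(1-\epsilon)g(t).
\end{equation}
The map $\bu_i\to(1-\epsilon)\bu_i+\epsilon t_0\by_i$ respects the cutoff. If $2\Delta L^8\le\epsilon\gamma$, the exact argument after the map has the form $(1-\epsilon)t+\epsilon t'$, with $t$ the linear argument before it. The same holds with ``exact'' and ``linear'' exchanged. There are $3|I|$ variables and at most $6|I|$ bonds, so each of $W_L$ and $W_L^\Delta$ is at least $(1-\epsilon)^{9|I|}$ times the other. Consequently
\begin{equation}\label{lin}
L^{-3}\sup_P\big|\ln W_L^\Delta(P)-\ln W_L(P)\big|\to0\qquad\text{whenever }\Delta L^8\to0 .
\end{equation}

The lower bound in Eq.~(\ref{C}) follows. Since $p\ge p_{\rm HS}\ge0$, we may assume that $e^{-s}\le\zeta\le K$. Take $L=(\ln\Delta)^2$ and tile space by cubes of side $L+2$. In each cube place one block of particles at $\by_i+\Delta\bu_i$, with all neighbors bonded. For small $\Delta$ there are no overlaps where the integrand of $W_L^\Delta$ is positive. A block has $6|I|-m$ bonds, with $0\le m\le CL^2$. Its weight is therefore at least $\zeta^{|I|}\Delta^{CKL^2}W_L^\Delta(P)$. Because $L^2|\ln\Delta|=o(L^3)$, Eq.~(\ref{lin}) yields
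\begin{equation}\label{lower}
p\ge\sqrt2\ln\zeta+L^{-3}\ln\sup_PW_L(P)-o(1)\ge\sqrt2(\ln\zeta+s)-o(1).
\end{equation}

For the upper bound, share the factor $w$ of each bond between its two ends. Each bond then carries a factor $g\le1$, and a particle with $k$ bonds carries
\begin{equation}\label{weight}
zw^{k/2}=z^{1-k/12}\,\zeta^{k/12}\,\Delta^{-k/4}.
\end{equation}
Since $k\le12$, the pressure increases with both $z$ and $\zeta$. The maximum in Eq.~(\ref{C}) is continuous for $z,\zeta\ge0$. It is therefore enough to prove the upper bound at fixed $z,\zeta>0$, and uniformity follows by using a finite grid of values. Constants may now depend on $z$ and $\zeta$. They depend on $L$ only when written $C_L$.

Fix a large $L$, and divide $\Lambda$ into $M$ cubes $Q$ of side $L+10$. Each has a concentric \emph{core} of side $L$. We need the theorem of Hales~\cite{Hales12}: a nonempty packing of equal spheres in which every sphere touches twelve others is a close packing. We also use two elementary properties of close packings. Their neighbor pairs are the edges of a face-to-face tiling by regular tetrahedra and octahedra, and every point of space is within $1/\sqrt2$ of a site.

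\medskip\noindent
\textbf{(iii)} \emph{There is $R=R(L)$ such that the following holds for small $\Delta$. Suppose that $Q$ contains a bonded particle and that no defect lies within distance $R$ of $Q$. Then, for some close packing $P$, each site within distance $5$ of $Q$ has a particle within $\eta$ of it. Particles at neighboring sites are bonded, and $Q$ contains no other particles. The packing $P$ can be taken from a fixed list of at most $e^{CL}$ packings.}
\medskip

We first prove this without the list and with $\eta/2$ in place of $\eta$. Take counterexamples with $R\to\infty$ and $\Delta\to0$. Along a subsequence, the positions and bonds within any fixed graph distance of the given particle converge. In the limit every sphere touches twelve others, so the limit is a close packing. The counterexamples thus eventually contain the required particles and bonds. They have no room for other particles in $Q$, since $1/\sqrt2+\eta<1$. This is a contradiction. To obtain the list, note that only $O(L)$ layers come near $Q$. There are $2^{O(L)}$ stacking sequences, and polynomially many rigid motions suffice to locate the sites within $\eta/2$.

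\medskip\noindent
\textbf{(iv)} \emph{Consider positions $\br_i$ within $3\eta$ of those sites $\by_i$ of $P$ that lie within distance $4$ of the core, with all neighbor distances in $[1,1+\Delta]$. There is a proper rigid motion $T$ with $|\br_i-T\by_i|\le CL^2\Delta$ for all sites within distance $2$ of the core. If two such configurations coincide at three neighbors of one core site, they differ by at most $CL^3\Delta$ at all sites within distance $2$ of the core.}
\medskip

The regular tetrahedron and octahedron are infinitesimally rigid. By the inverse function theorem, if $\eta$ was chosen small enough, each tile is within $C\Delta$ of its image under some proper rigid motion. The motions of two tiles that share a face agree within $C\Delta$ on that face, and hence within $CL\Delta$ throughout $Q$. A generic segment joins any two of the relevant tiles through $O(L)$ faces. This proves the first claim. Three neighbors of a site form a nondegenerate triangle, of one of finitely many shapes. Two proper rigid motions that agree on it within $CL^2\Delta$ agree on $Q$ within $CL^3\Delta$. This proves the second claim.

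Call a cube \emph{fluid} if it contains no bonded particle, \emph{crystalline} if it satisfies the hypothesis of (iii), and \emph{bad} otherwise. Let $M_f$, $M_c$ and $M_b$ be the numbers of cubes of each type. Every bad cube has a defect within distance $R$, so $N_d\ge M_b/C_L$. The particles attached to core sites of crystalline cubes will be called \emph{inner}, and all other bonded particles \emph{outer}. The outer particles include all the defects. They lie in a region of volume at most $Cn_0$, where $n_0=L^2M_c+L^3M_b$.

Given the types of the cubes, a \emph{skeleton} specifies the packing $P$ of each crystalline cube, the cells occupied by outer particles, and the bonds that involve outer particles. Each outer particle has boundedly many possible partners, so there are at most $e^{Cn_0}$ skeletons. A skeleton labels the bonded particles, which accounts for the factorial in $\Xi$. Fix a skeleton that is realized by some configuration. As reference points take the sites for the inner particles and the cell centers for the outer ones. Call the positions \emph{admissible} if each is within $\eta$ of its reference point and all bond lengths lie in $[1,1+\Delta]$. Admissible positions satisfy the hypothesis of (iv) in every crystalline cube.

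Let $\mathcal A$ be the compact set of outer positions that can be completed to admissible positions. We claim that
\begin{equation}\label{outer}
{\rm vol}\,\mathcal A\le e^{Cn_0}\,L^{CL^2M_c}\,\Delta^{\,cN_d+\sum_{\rm outer}k_i/4}.
\end{equation}
The point of this estimate is that no power of $\Delta$ is lost on the surfaces of the cores. By (ii), some outcome of the random selection has $\sum_{\rm outer}|S_i|\ge cN_d+\sum_{\rm outer}k_i/4$, and $|S_i|=3$ for every inner particle. Fix this outcome and its ordering. We bound the volume available to each outer particle $i$, given the earlier outer particles.

If $S_i$ contains only outer particles, this volume is at most $C\Delta^{|S_i|}$, by Eq.~(\ref{one}). Otherwise $i$ has an earlier inner neighbor in some cube $Q$. The first inner particle of $Q$ then precedes $i$. That particle has three earlier neighbors, and they must be outer. Their positions are already fixed, so (iv) confines $i$ to a volume $CL^9\Delta^3\le CL^9\Delta^{|S_i|}$. This second case occurs at most $CL^2$ times per crystalline cube. Multiplying the bounds gives Eq.~(\ref{outer}).

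Now fix the outer positions in $\mathcal A$, and bound by one the factors $g$ of all bonds that involve outer particles. In each crystalline cube, the same three outer particles and (iv) force $\br_i=T(\by_i+\Delta\bu_i)$ on the core, with a fixed $T$ and $|\bu_i|\le CL^3\le L^4$. The integral over the inner particles of that cube is thus at most $\Delta^{3|I|}W_L^\Delta(P)$. Unbonded particles occur only in fluid and bad cubes, and they contribute at most $\Xi_{\rm HS}(Q)\le e^{CL^3}$ for each such cube. When we multiply by the weights (\ref{weight}), all powers of $\Delta$ cancel except $\Delta^{cN_d}$. Summing over skeletons and types, we obtain
\begin{equation}\label{upper}
\Xi\le\Big[\,\Xi_{\rm HS}(Q)+L^{CL^2}\sup_P\zeta^{|I|}W_L^\Delta(P)+e^{CL^3}\Delta^{c/C_L}\Big]^M .
\end{equation}
Let $M\to\infty$, and then let $\Delta\to0$ at fixed $L$. The third term vanishes, and $W_L^\Delta$ becomes $W_L$ by Eq.~(\ref{lin}). Finally let $L\to\infty$ along a sequence that realizes the lower limit in Eq.~(\ref{W}). This gives the upper bound in Eq.~(\ref{C}). Comparing it with Eq.~(\ref{lower}) at large $\zeta$ shows that the lower limit defining $s$ is a limit. The proof of (C) is complete.

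Equation~(\ref{C}) is a law of corresponding states: the width, depth and shape of the well enter only through the number $\Delta^3w^6e^{s}$. For the SW put $\xi=\Delta w^2\simeq\Delta e^{2\beta u_0}$, so that $\zeta=z\xi^3$. When $\xi\to0$ we recover hard spheres.

At fixed $\xi$ the second virial coefficient tends to its hard-sphere value, and yet the attraction changes the equation of state. For hard spheres, $\langle N\rangle$ equals $z$ times the mean volume available for insertion, and each inserted sphere removes at most $4\pi/3$ of that volume. No packing has density above $\sqrt2$~\cite{Kepler}, so $\rho_{\rm HS}\,[1+3/(4\pi z)]\le\sqrt2$. It follows that $p_{\rm HS}-\sqrt2\ln z$ is strictly decreasing, and that $p_{\rm HS}\le\sqrt2\ln(1+4\pi z/3)$. The two branches of Eq.~(\ref{C}) therefore cross at most once. Since $e^s\ge\pi/48$, they do cross whenever $\xi>4$. The crossing activity $z_c$ solves
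\begin{equation}
p_{\rm HS}(z_c)=\sqrt2\,\ln\big(z_c\,\xi^3e^{s}\big),
\end{equation}
and there the limiting density jumps from its hard-sphere value to $\sqrt2$. For large $\xi$ the coexisting gas has density asymptotic to $e^{-s}\xi^{-3}$. This has the form found by cell theory~\cite{CF}, now with the exact prefactor.

When $\xi\to\infty$ with $w\le\Delta^{-K}$, fixed $\zeta$ implies $z\to0$, and $p\to\sqrt2\max\{0,\ln\zeta+s\}$. The free energy per particle $f$ is given by $\beta f=\sup_z(\ln z-p/\rho)$. By convexity of $p$ in $\ln z$, we get $\beta f=-3\ln\xi-s+o(1)$ at every density $0<\rho<\sqrt2$. This regime includes Baxter's limit $\Delta w=1/(12\tau)$, where
\begin{equation}\label{baxter}
\beta f=3\ln\Delta+6\ln(12\tau)-s+o(1).
\end{equation}
Halving the range at fixed second virial coefficient thus lowers the equilibrium free energy by $3k_BT\ln2$ per particle in the limit, whereas the NF law predicts no change. Convexity in $\beta u_0$ also gives $n_b\to6$. There is no conflict with the simulations of Ref.~\cite{FS}, which sampled fluid patterns with $n_b<3$. For small enough $\Delta$ such states cannot be the equilibrium states of the infinite system.

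In summary, the basin exponent that holds for all bonding patterns is $N_b/2$, and only spheres with twelve bonds can bond at no further cost. This fact determines the equilibrium thermodynamics of narrow wells and replaces $\Delta e^{\beta u_0}$ by $\Delta e^{2\beta u_0}$. Like the Lebowitz--Penrose theorem for long-range attractions~\cite{LP}, Eq.~(\ref{C}) describes a limit of the range taken after the thermodynamic limit. We have not proved that the pressure is singular at fixed $\Delta>0$, nor have we evaluated $s$ in closed form.

\end{document}
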